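\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{\sc Claim}
\theoremstyle{definition}
\newtheorem{definition}{\bf Definition}[section]
\newtheorem{example}{\bf Example}[section]

\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\F}{\mathbf F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Critical attraction for stochastic equations]{Critical attraction for stochastic equations with time-dependent singular drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H10, 47D07 (primary), 35K10 (secondary)}
\keywords{Singular drifts, form-boundedness, Feller processes, growth lemma}

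\begin{abstract}
We consider stochastic equations in $\R^d$, $d\ge3$, whose drift $b$ is time-dependent, form-bounded with an arbitrarily large form-bound, and satisfies $\dv b\le\kappa(-\Delta)+g(t)$. We prove weak solvability and the Feller property for $\kappa<\frac{4d}{d-1}$, and uniqueness for $\kappa<4$. Both constants are optimal in every dimension. In $\R^3$ we also find the exact range, $\delta<36$, of form-bounds for which the regularizations of every time-dependent drift have Feller limits.
\end{abstract}

\maketitle

\section{Introduction}

We ask how strong the singularities of $b:[0,\infty[\times\R^d\to\R^d$ may be if the equation
\begin{equation}
\label{sde}
X_t=x-\int_s^t b(r,X_r)dr+\sqrt2(W_t-W_s),\qquad t\ge s,\quad d\ge3,
\end{equation}
is to define a diffusion from every initial point $x\in\R^d$. Here $W$ is a Brownian motion.

Sub-critical drifts were treated by Portenko \cite{P} and Krylov-R\"ockner \cite{KR}, and drifts in critical Lebesgue classes by Beck-Flandoli-Gubinelli-Maurelli \cite{BFGM} and R\"ockner-Zhao \cite{RZ}. These classes are contained in the following one.

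\begin{definition}
A Borel vector field $b$ is form-bounded, $b\in\F_\delta$, if for some $0\le g\in L^1_\loc([0,\infty[)$
\begin{equation}
\label{F}
\|b(t)\varphi\|_2^2\le\delta\|\nabla\varphi\|_2^2+g(t)\|\varphi\|_2^2\qquad\text{for a.e.\,$t$ and all }\varphi\in W^{1,2}.
\end{equation}
We write $b\in\F_{\delta,\kappa}$ if, in addition, $\dv b\le\kappa(-\Delta)+g(t)$, that is,
\begin{equation}
\label{D}
-2\langle b(t)\varphi,\nabla\varphi\rangle\le\kappa\|\nabla\varphi\|_2^2+g(t)\|\varphi\|_2^2\qquad\text{for a.e.\,$t$ and all }\varphi\in W^{1,2}.
\end{equation}
We call $\kappa>0$ the attraction bound of $b$.
\end{definition}

By the quadratic inequality, $\F_\delta=\F_{\delta,2\sqrt\delta}$. Kinzebulatov-Madou \cite{KM} proved that for $b\in\F_\delta$, $\delta<d^{-2}$, equation \eqref{sde} has a Feller family of weak solutions, which satisfy a Krylov-type estimate and are unique in an appropriate class. In short, we prove the following.

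\begin{theorem*}
Let $b\in\F_{\delta,\kappa}$, with no restriction on $\delta$. If $\kappa<\frac{4d}{d-1}$, then \eqref{sde} has a Feller family of weak solutions satisfying a Krylov-type estimate. If $\kappa<4$, they are unique in an appropriate class. Neither constant can be increased. For $d=3$ a Feller limit of the regularized equations exists whenever $\kappa<12$, and this fails at $\kappa=12$.
\end{theorem*}

The precise statements are Theorems \ref{thm1} and \ref{thm2}.

\begin{example}
For every time-dependent $b\in\F_\delta$ we obtain weak solutions and a Feller process if
$$\delta<4\Big(\frac d{d-1}\Big)^2.$$
In $\R^3$ we obtain a Feller process for all $\delta<36$. This last range is exact for the class $\F_\delta$ itself.
\end{example}

\begin{example}
\label{ex2}
Let $b=b'+b''$, where $b'\in\F_\delta$, and $b''$ is form-bounded with $\dv b''\le0$. For instance, $b''$ can be a divergence-free field of any size in $L^\infty([0,\infty[,L^{d,w})$. Then $b$ has attraction bound $2\sqrt\delta$, so the ranges of the previous example do not change.
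\end{example}

\subsection*{Existing results}
The $L^p$ theory of $-\Delta+b\cdot\nabla$ for $\delta<4$ is due to Kovalenko-Sem\"enov \cite{KS} and Sem\"enov \cite{Se}. After \cite{KM}, Kinzebulatov-Sem\"enov \cite{KiS1} constructed martingale solutions for time-dependent $b\in\F_\delta$, $\delta<4$. They also allow an additional drift whose divergence has form-bound $\nu<4-2\sqrt\delta$; see \cite{Ki} for related one-sided conditions. For $b=b(x)$ and $\delta<4$, the Feller semigroup was constructed in \cite{KiS2}, and Kinzebulatov-Vafadar \cite{KV} added a divergence-free drift in ${\rm BMO}^{-1}$. In our notation all these results on \eqref{sde} require $\kappa<4$. In the opposite direction, the drift $\sqrt\delta\frac{d-2}2|x|^{-2}x$ admits no weak solution from the origin if $\delta>4(\frac d{d-2})^2$ \cite{BFGM}. For Morrey drifts and for strong solutions under smallness assumptions, see Krylov \cite{Kr} and Luo-Zhao \cite{LZ}.

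\subsection*{About the proof}
(a) For $\kappa>4$ the usual energy inequalities in $L^p$, $p>1$, are lost. Those for $\rho^\sigma$, $\sigma<4/\kappa$, where $\rho$ is the density of $X_t$, survive, and so do those for small negative powers of supersolutions. We use them together with ideas of Moser \cite{M} and Bombieri-Giusti \cite{BG}.

(b) These inequalities cannot be iterated up to $L^\infty$. Instead, we prove a growth lemma of Krylov-Safonov type \cite{KrS} by induction on scales. A path that crosses a ball quickly has many chances to enter a region where a given supersolution is not small. In $\R^3$ we also use that a form-bounded drift is weak, on average, along any curve.

(c) The counterexamples alternate many small attracting traps with fast incompressible stirring. This compresses a ball into a much smaller one while hardly increasing a moment $\EE|X_t|^\theta$. Repeating the compression at all scales destroys existence if $\theta>1$. Combined with majority voting, as in von Neumann's \cite{N} reliable circuits, it destroys uniqueness for any $\theta>0$.

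The uniqueness for $\kappa<4$ follows from (b) and the $L^p$ estimate of \cite{KS,Se} by standard Girsanov arguments.

\subsection*{Further discussion}
We do not settle the borderline cases $\kappa=4$ (uniqueness) and $\kappa=\frac{4d}{d-1}$ (existence), nor the optimal range for the Feller property alone when $d\ge4$. Our counterexamples to existence and uniqueness have a large divergence-free part. They do not determine these two thresholds in terms of the form-bound $\delta$ alone. They do show that any further gain in $\delta$ must use the size of the divergence-free part of the drift.

\subsection*{Notations}
$\langle f,h\rangle=\langle fh\rangle=\int_{\R^d}fh\,dx$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\R^d)}$. $B_r(x)$ is an open ball and $B_r=B_r(0)$. $C_\infty$ is the space of continuous functions vanishing at infinity. We put $\Lambda=\Delta-b\cdot\nabla$ and
$$Q_r(s,x)=[s,s+4r^2[\times B_{4r}(x),\qquad Q_r^+(s,x)=]s+3r^2,s+4r^2[\times B_r(x),$$
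with $Q=Q_1(0,0)$, $Q^+=Q_1^+(0,0)$.

\section{Main results}

1.~An \emph{admissible approximation} of $b\in\F_{\delta,\kappa}$ is a sequence of smooth fields $b_m\to b$ in $L^2_\loc([0,\infty[\times\R^d)$, bounded on finite time intervals, that satisfy \eqref{F}, \eqref{D} with the same $\delta,\kappa$ and with functions $g_m$ bounded in $L^1_\loc$. Space-time mollifications of $b$ (extended by $0$ to $t<0$) are admissible, because \eqref{F} and \eqref{D} are convex and translation invariant conditions.

Let $\PP^m_{s,x}$ be the law of the solution to \eqref{sde} with drift $b_m$, and $P_m^{s,t}f(x)=\EE^m_{s,x}f(X_t)$.

\smallskip

2.~A \emph{backward Feller evolution family} is a family of positivity preserving contractions $P^{s,t}$, $s\le t$, on $C_\infty$, strongly continuous in $(s,t)$, with $P^{s,s}={\rm Id}$ and $P^{s,r}P^{r,t}=P^{s,t}$. The forward families of \cite{KM} are obtained by reversing time. A \emph{weak solution} to \eqref{sde} is required to satisfy $\int_s^T|b(t,X_t)|dt<\infty$ a.s.\ for all $T$.

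\begin{theorem}
\label{thm1}
Let $d\ge3$, $b\in\F_{\delta,\kappa}$, $\delta<\infty$, and let $\{b_m\}$ be an admissible approximation.

{\rm(\textit{i})} Let $\kappa<\frac{4d}{d-1}$, or let $d=3$ and $\kappa<12$. Along a subsequence, $P_m^{s,t}$ converge strongly in $C_\infty$, locally uniformly in $s\le t$, to a backward Feller evolution family $P^{s,t}$. It is the transition family of a strong Markov process $\{\PP_{s,x}\}$ with continuous paths in $\R^d$. For $f\in C_\infty$, the function $u(s,x)=P^{s,t}f(x)$ is a weak solution to $(\partial_s+\Lambda)u=0$. For every $T$ there are $C,\alpha>0$ such that
\begin{equation}
\label{holder}
|P^{s,t}f(x)-P^{s,t}f(y)|\le C\Big(\frac{|x-y|}{\sqrt{t-s}}\Big)^\alpha\|f\|_\infty,\qquad s<t\le T.
\end{equation}

{\rm(\textit{ii})} Let $\kappa<\frac{4d}{d-1}$. Then every $\PP_{s,x}$ is a weak solution to \eqref{sde}, and $\EE_{s,x}\int_s^T|b(t,X_t)|dt<\infty$. For all $\mathsf f\in\F_\beta$, $\beta<\infty$, and all Borel $h$,
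\begin{equation}
\label{kr}
\EE_{s,x}\int_s^T|\mathsf fh|(t,X_t)dt\le C\big\|\mathsf f|h|^{\frac q2}\big\|^{\frac2q}_{L^2([s,T]\times\R^d)},\qquad q>\frac{4d}{4d-(d-1)(\kappa\vee4)},
\end{equation}
with $C$ independent of $s$, $x$, $h$.

{\rm(\textit{iii})} Let $\kappa<4$. Then the whole sequence converges in {\rm(\textit{i})}, and the limit does not depend on $\{b_m\}$. Moreover, $\PP_{s,x}$ is the only weak solution such that
\begin{equation}
\label{energy}
\int_{s'}^T|b(t,X_t)|^2dt<\infty\quad\text{a.s.\ for all }s<s'<T.
\end{equation}
\end{theorem}

For $\kappa\le4$ the range in \eqref{kr} is $q>d$, while in \cite{KM} it is $d<q<\delta^{-1/2}$.

Let $\mathbf S_\delta$ be the set of fields $b=b'+b''$ such that $b'\in\F_\delta$ with $g=0$, $\dv b''=0$, and $|b'|+|b''|\le C|x|^{-1}$ for some $C$. By Hardy's inequality and Example \ref{ex2}, they are form-bounded and have attraction bound $\kappa=2\sqrt\delta$.

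\begin{theorem}
\label{thm2}
Let $d\ge3$.

{\rm(\textit{i})} If $d=3$, there are $b\in\F_{36}=\F_{36,12}$ and an admissible approximation such that no subsequence of $P_m^{s,t}$ converges as in Theorem \ref{thm1}{\rm(\textit{i})}.

{\rm(\textit{ii})} If $2\sqrt\delta>\frac{4d}{d-1}$, there is $b\in\mathbf S_\delta$ such that \eqref{sde} with $s=0$, $x=0$ has no weak solution on any time interval.

{\rm(\textit{iii})} If $4<2\sqrt\delta<\frac{4d}{d-1}$, there are $b\in\mathbf S_\delta$ and two admissible approximations whose limits give two different weak solutions from $s=0$, $x=0$. Both belong to Feller families and satisfy \eqref{kr}.
\end{theorem}

Theorem \ref{thm1} rests on two a priori estimates. In both, $b\in\F_{\delta,\kappa}$ is bounded and smooth, and $\int_0^\infty g\,dt\le G$. The numbers $\delta,\kappa,G$ are invariant under translations and parabolic scaling. We fix
$$0<\sigma<1\ \text{ with }\ \sigma\kappa<4,\qquad k:=\frac\sigma{1-\sigma}.$$
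A constant is \emph{generic} if it depends only on $d,\delta,\kappa,G,\sigma$. In Sections \ref{s3} and \ref{s4}, $c$ and $C$ denote positive generic constants.

\begin{proposition}
\label{prop1}
{\rm(a)} Let $\rho>0$ solve $\partial_t\rho=\Delta\rho+\dv(b\rho)$ in $]t_0,t_1]\times\Omega$, and let $\eta\in C_c^\infty(\Omega)$. Then
$$\int_{t_0}^{t_1}\|\nabla(\eta\rho^{\frac\sigma2})\|_2^2dt\le C\|\eta\|_{C^1}^2(1+t_1-t_0)\sup_t\langle\mathbf 1_\Omega\rho^\sigma(t)\rangle.$$

{\rm(b)} Let $0<w\le1$ satisfy $(\partial_t+\Lambda)w\le0$ classically in $Q$, and $|\{w\ge\frac14\}\cap Q^+|\ge\frac14|Q^+|$. Then
$$\sup_{t\le3}\langle\mathbf 1_{B_3}\log(1/w(t))\rangle+\sup_{t\le2}\langle\mathbf 1_{B_2}w^{-k}(t)\rangle\le C.$$
\end{proposition}

\begin{theorem}[Growth lemma]
\label{thm3}
Let $\sigma>\frac{d-1}d$, or let $d=3$ and $\sigma>\frac13$. Let $r\le1$, and let $O\subset\R^{1+d}$ be open with $|O\cap Q_r^+(s,x)|\ge\frac13|Q_r^+|$. Then the process $(t,X_t)$ started at $(s,x)$ enters $O$ before leaving $Q_r(s,x)$ with probability at least a generic $c>0$.
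\end{theorem}

A $\sigma$ as in Theorem \ref{thm3} exists exactly under the hypotheses of Theorem \ref{thm1}(\textit{i}).

\section{Proof of Proposition \ref{prop1}}
\label{s3}

1.~For $\psi=\rho^{\sigma/2}$ a direct calculation gives
\begin{equation}
\label{id}
\partial_t\psi^2=\Delta\psi^2+\dv(b\psi^2)+(1-\sigma)\Big(\frac4\sigma|\nabla\psi|^2-\psi^2\dv b\Big).
\end{equation}
For $\psi=w^{-p/2}$, $0<p\le k$, we have $\frac{p+1}p\ge\frac1\sigma$, and so
$$\partial_t\psi^2\ge-\Delta\psi^2+\dv(b\psi^2)+\Big(\frac4\sigma|\nabla\psi|^2-\psi^2\dv b\Big).$$
Multiply by $\eta^2$, integrate, and substitute $\eta\nabla\psi=\nabla(\eta\psi)-\psi\nabla\eta$. Apply \eqref{D} to $\varphi=\eta\psi$, and apply \eqref{F} in
$$|\langle\eta^2\dv(b\psi^2)\rangle|\le\eps\|b\eta\psi\|_2^2+\eps^{-1}\|\psi\nabla\eta\|_2^2.$$
Since $4/\sigma>\kappa$, in both cases we get, uniformly in $p$,
\begin{equation}
\label{E}
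\partial_t\|\eta\psi\|_2^2\ge c\|\nabla(\eta\psi)\|_2^2-C\|\psi\nabla\eta\|_2^2-Cg\|\eta\psi\|_2^2.
\end{equation}
Integration in $t$ proves (a).

\smallskip

2.~The function $\phi=\log(1/w)\ge0$ satisfies
\begin{equation}
\label{log}
\partial_t\phi+\Delta\phi\ge|\nabla\phi|^2+b\cdot\nabla\phi.
\end{equation}
Take a radial non-increasing $\eta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$, and put $y(t)=\langle\eta^2\phi\rangle/\langle\eta^2\rangle$. By \eqref{log} and \eqref{F} with $\varphi=\eta$,
$$y'\ge c\langle\eta^2|\nabla\phi|^2\rangle-C(1+g).$$
There is a set $E\subset]3,4[$, $|E|\ge\frac18$, of times at which $\phi\le\log4$ on at least one eighth of $B_1$. The weighted Poincar\'e inequality $\langle\eta^2(\phi-y)^2\rangle\le C\langle\eta^2|\nabla\phi|^2\rangle$ \cite{M} therefore gives $y'\ge c\mathbf 1_E(y-\log4)_+^2-C(1+g)$. Thus $\tilde y=y+C\int_0^t(1+g)$ satisfies $\tilde y'\ge c\mathbf 1_E(\tilde y-C')_+^2$ with a generic $C'$. Since $\tilde y$ is finite on $[0,4[$, it follows that $\tilde y\le C'+8/c$ on $[0,3]$. This is the first bound in (b).

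\smallskip

3.~Put $f=w^{-k}$ and $U_a=]0,a[\times B_a$, $\frac52\le a\le3$. Multiply \eqref{E} by $\exp(C\int_0^tg)$ and by a cutoff in time vanishing at the top of the cylinder. The parabolic Sobolev inequality yields
$$\|f\|_{L^{\alpha(1+2/d)}(U_a)}\le\big(C(a'-a)^{-2}\big)^{1/\alpha}\|f\|_{L^\alpha(U_{a'})},\qquad a<a',\quad 0<\alpha\le1.$$
Finitely many iterations give
$$\|f\|_{L^1(U_a)}\le\big(C(a'-a)^{-C}\big)^{1/\alpha-1}\|f\|_{L^\alpha(U_{a'})},\qquad 0<\alpha\le\tfrac12.$$
By Step 2, $|U_3\cap\{\log f>\lambda\}|\le C/\lambda$ for $\lambda>0$. The Bombieri-Giusti lemma (\cite{BG}, \cite[Lemma 2.2.6]{SC}) states that these two properties imply $\|f\|_{L^1(U_{5/2})}\le C$. One more application of \eqref{E}, with $p=k$, gives the second bound in (b). \qed

\section{Proof of Theorem \ref{thm3}}
\label{s4}

For the given $b$, let $\Theta$ be the infimum of the probabilities in question over all $s,x,r,O$. Since $b$ is bounded, Girsanov's theorem gives $\Theta>0$. We show that each of these probabilities $\pi$ satisfies
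\begin{equation}
\label{goal}
\pi\ge\min(c,2\Theta).
\end{equation}
Taking the infimum then gives $\Theta\ge c$.

After scaling, the cylinder is $Q$. Take a smooth bounded $f\ge0$ with $\{f>0\}=O$, and let $\tau_Q$ be the exit time from $Q$. The functions
$$h_n(t,x)=1-\EE_{t,x}\exp\Big(-n\int_t^{\tau_Q}f(u,X_u)du\Big)$$
are classical supersolutions, $h_n(0,0)\le\pi$, and $h_n\to1$ on $O\cap Q$. For large $n$, the function $w=\frac12(h_n+\pi)$ satisfies the hypotheses of Proposition \ref{prop1}(b), and $w(0,0)\le\pi$. It remains to bound $w(0,0)$ from below.

Given $r$ and $\lambda$, call $x\in B_1$ \emph{good} if
$$\big|\{w\le\lambda\}\cap([0,5r^2]\times B_r(x))\big|\le\tfrac12|Q_r^+|,$$
and \emph{bad} otherwise. A \emph{chain} is a sequence $x_0=0,x_1,\dots,x_n$ in $B_1$ with $|x_{i+1}-x_i|=4r$ and $|x_n|\ge\frac12$.

\begin{claim}
\label{cl}
There are generic $r<\frac1{100}$, $\lambda$ and $N$ with $\lambda N\ge8$ such that in every chain $x_i$ is good for at least $N$ indices $i$.
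\end{claim}

We first deduce \eqref{goal}. Let $\PP=\PP_{0,0}$, and let $\tau$ be the exit time from $B_1$.

\smallskip

\emph{Slow exit: $\PP(\tau>r^2)\ge\frac12$.} Let $\rho$ be the density of $X_t$ killed on leaving $B_2$. Then $\langle\rho(t)w(t)\rangle\le w(0,0)$. By H\"older's inequality and Proposition \ref{prop1}(b),
$$\langle\rho^\sigma\rangle\le\langle\rho w\rangle^\sigma\langle\mathbf 1_{B_2}w^{-k}\rangle^{1-\sigma}\le Cw(0,0)^\sigma,\qquad 0<t\le1.$$
Take $\eta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. Since $\frac{\sigma d}{d-2}\ge1$, Sobolev's inequality and Proposition \ref{prop1}(a) give
$$2^{-\sigma}r^2\le\int_0^{r^2}\langle\mathbf 1_{B_1}\rho\rangle^\sigma dt\le C\int_0^{r^2}\|\nabla(\eta\rho^{\frac\sigma2})\|_2^2dt\le Cw(0,0)^\sigma.$$
Hence $w(0,0)\ge c$.

\smallskip

\emph{Fast exit: $\PP(\tau\le r^2)\ge\frac12$.} Put $\tau_0=0$, and let $\tau_{i+1}$ be the exit time from $Q_r(\tau_i,X_{\tau_i})$. Let $S$ be the entrance time of $(t,X_t)$ into $\{w>\lambda\}$, with $S=\infty$ if the process leaves $[0,1]\times B_2$ first. Let $A_i$ be the event that $\tau_i<\tau\wedge r^2$ and $X_{\tau_i}$ is good.

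On $A_i$ the set $\{w>\lambda\}$ fills at least half of $Q_r^+(\tau_i,X_{\tau_i})$. By the strong Markov property and the definition of $\Theta$,
$$\PP(\tau_i\le S<\tau_{i+1})\ge\Theta\,\PP(A_i\cap\{S\ge\tau_i\}).$$
On $\{\tau\le r^2\}$ the points $X_{\tau_i}$, $\tau_i<\tau$, form a chain, so at least $N$ of the events $A_i$ occur. Summing over $i$, we get $\PP(S<\infty)\ge\Theta N\big(\frac12-\PP(S<\infty)\big)$. Thus $\PP(S<\infty)\ge\frac14\min(1,\Theta N)$, and
$$w(0,0)\ge\lambda\PP(S<\infty)\ge\min(\lambda/4,2\Theta).$$
This proves \eqref{goal}.

\subsection{Proof of Claim \ref{cl} for $\sigma>\frac{d-1}d$}
A chain contains at least $\frac1{16r}$ points at mutual distances at least $4r$: for each integer $0\le j\le\frac1{16r}$ take the first point with $|x_i|\ge8rj$. Each bad one among them contributes at least $c\lambda^{-k}r^{d+2}$ to
$$\int_0^{5r^2}\langle\mathbf 1_{B_2}w^{-k}\rangle dt\le Cr^2.$$
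So at most $C\lambda^kr^{-d}$ of them are bad. For $\lambda=cr^{(d-1)/k}$ with small $c$, this leaves $N=\frac1{32r}$ good points. Since $k>d-1$, we have $\lambda N\to\infty$ as $r\to0$. \qed

\subsection{Proof of Claim \ref{cl} for $d=3$}
1.~\emph{A measure on the chain.} Join the points of the chain by segments, and stop when the curve first reaches $|x|=\frac12$. This is the arc of generation $0$. If an arc runs from $y$ to $y'$, call $\ell=|y-y'|$ its chord. Its two children are the initial piece up to the first point at distance $\ell/2$ from $y$, and the final piece from the last point at distance $\ell/2$ from $y'$. They have chord $\ell/2$, their parameter intervals do not overlap, and they lie in the tangent balls $\bar B_{\ell/2}(y)$ and $\bar B_{\ell/2}(y')$.

Let $r=2^{-m}/24$. The $2^m$ arcs $I$ of generation $m$, called leaves, have chord $12r$. So each contains a vertex $x_I$ of the chain in its interior, and these vertices have different indices. Put $\nu=2^{-m}\sum_I\delta_{x_I}$ and $D(x)=\min_I|x-x_I|$. The leaves of an arc with chord $\ell$ have total mass $2\ell$. Covering by the balls of a suitable generation gives
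\begin{equation}
\label{vol}
|\{D<R\}|\le CR^2,\qquad r\le R\le1.
\end{equation}

Let $\varrho\ge r$. If an arc has chord at least $100\varrho$, a ball of radius $\varrho$ cannot meet both the first and the last of its eight descendants three generations down. Hence, among the leaves of an arc with chord $\ell$, the proportion with $x_I$ in a given ball of radius $\varrho$ is at most $C(\varrho/\ell)^\alpha$, where $\alpha=\log_8\frac87$.

Let $L\ge2$. Call $I$ \emph{crowded} if $|x_I-x_{I'}|\le\varrho$ for a leaf $I'\ne I$ whose last common ancestor with $I$ has chord $\ell\ge L\varrho$. Then $x_I$ is within $C\sqrt{\varrho\ell}$ of the point of tangency of the two balls of this ancestor. So the part $\nu'$ of $\nu$ carried by the crowded leaves has mass at most
$$C\sum_{\ell\ge L\varrho,\ \ell\text{ dyadic}}(\varrho/\ell)^{\alpha/2}\le CL^{-\alpha/2}.$$
If $I$ is not crowded, then $\nu(B_\varrho(x_I))\le CL\varrho$.

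\smallskip

2.~\emph{The drift is weak near the chain.} Let $\Gamma_u$ be the heat kernel. We show that for every $\eps>0$
\begin{equation}
\label{weak}
\langle|b(t)|^2,\Gamma_u*\nu\rangle\le\frac\eps u+C_\eps(1+g(t)),\qquad u\ge r^2,
\end{equation}
with $C_\eps$ independent of $r$ and of the chain. By \eqref{F} with $\varphi=\Gamma_u^{1/2}(\cdot-x)$,
\begin{equation}
\label{crude}
\langle|b(t)|^2,\Gamma_u(\cdot-x)\rangle\le C/u+g(t).
\end{equation}
Let $A\ge1$ and $\varrho=2A\sqrt u$. Splitting $\Gamma_u$ at distance $\varrho/2$ and using Step 1, we obtain
$$\Gamma_u*\nu\le\Gamma_u*\nu'+Ce^{-A^2/8}\Gamma_{2u}*\nu+CLAu^{-1}\mathbf 1_{\{D<\varrho\}}.$$
Let $H\ge2$, and suppose that $H\varrho\le1$. Apply \eqref{F} to $\varphi=1\wedge\frac{\log_+(H\varrho/D)}{\log H}$. By \eqref{vol},
$$\langle|b(t)|^2\mathbf 1_{\{D<\varrho\}}\rangle\le\frac C{\log H}+Cg(t)H^2\varrho^2.$$
So the left side of \eqref{weak} is at most
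$$\frac Cu\Big(L^{-\alpha/2}+e^{-A^2/8}+\frac{LA}{\log H}\Big)+C_{A,L,H}\,g(t).$$
Choose $L$ and $A$, and then $H$, so that the first term is at most $\eps/u$. If $H\varrho>1$, then $u$ is bounded below and \eqref{weak} follows from \eqref{crude}.

\smallskip

3.~By \eqref{log}, $\partial_t\phi+\Delta\phi\ge-\frac14|b|^2$. Put $v(t)=\Gamma_{t+r^2}*\nu$, and take $\eta\in C_c^\infty(B_3)$ with $0\le\eta\le1$ and $\eta=1$ on $B_2$. Then
$$\partial_t\langle\eta\phi v\rangle\ge-\tfrac14\langle|b|^2v\rangle-\langle\phi,v\Delta\eta+2\nabla v\cdot\nabla\eta\rangle.$$
The functions $v$, $\nabla v$ are uniformly bounded outside $B_2$, and so is $v(1)$ everywhere. Integrate up to time $1$, and use Proposition \ref{prop1}(b) and \eqref{weak}:
$$\langle\eta\phi v\rangle(t)\le\eps\log(1/r)+C_\eps,\qquad t\le5r^2.$$
For these $t$ we have $v\ge cr^{-3}2^{-m}\sum_I\mathbf 1_{B_r(x_I)}$. Take $\lambda=\sqrt r$ and average over $t\in[0,5r^2]$. The proportion of bad points among the $x_I$ is then at most $C\eps+C_\eps/\log(1/r)$. This is below $\frac12$ if $\eps$, and then $r$, are small. So we can take $N=2^{m-1}=\frac1{48r}$, and $\lambda N\ge8$ for small $r$. \qed

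\section{Proof of Theorem \ref{thm1}(\textit{i})}

Fix $T$. After multiplying $b_m$ by a cutoff in time equal to $1$ on $[0,T]$, the a priori estimates apply uniformly in $m$. Constants may now depend on $T$.

1.~By Theorem \ref{thm3} with $O=Q_r^+(s,x)$, the process moves by $4r$ within time $r^2$ with probability at most $1-c$. To move by $R$ within this time it must do so $\lfloor R/4r\rfloor$ times in a row. Hence
\begin{equation}
\label{tight}
\PP^m_{s,x}\Big(\sup_{s\le u\le t}|X_u-x|\ge R\Big)\le Ce^{-cR/\sqrt{t-s}},\qquad s<t\le T.
\end{equation}

2.~Let $0\le u\le1$ solve $(\partial_t+\Delta-b_m\cdot\nabla)u=0$ in $Q_{2r}(s,x)$, $r\le1$. One of the open sets $\{u>\frac13\}$, $\{1-u>\frac13\}$ fills half of $Q_r^+(s,x)$. It then fills a third of $Q_r^+(s',x')$ for all $(s',x')\in Q_{\eps_0r}(s,x)$, where $\eps_0=\eps_0(d)$. By Theorem \ref{thm3} and optional stopping, the oscillation of $u$ on $Q_{\eps_0r}(s,x)$ is at most $1-c/3$. Iteration gives \eqref{holder} for $P_m^{s,t}$, uniformly in $m$.

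3.~Let $f\in C_\infty$. By Steps 1 and 2, the functions $P_m^{s,t}f$, $s\le t\le T$, are uniformly equicontinuous in $x$ and vanish at infinity uniformly. By \eqref{tight}, $P_m^{s,s'}\to{\rm Id}$ as $s'-s\to0$, uniformly on such a set of functions and in $m$. With the reproduction property this gives equicontinuity in $(s,t)$. The Arzel\`a-Ascoli theorem and a diagonal argument in $f$ and $T$ produce the subsequence and the Feller family, which satisfies \eqref{holder}.

By \eqref{tight} and the Markov property, $\{\PP^m_{s,x}\}_m$ is tight on the space of continuous paths. Along our subsequence the finite-dimensional distributions converge, so $\PP^m_{s,x}\to\PP_{s,x}$ weakly. The limit is strong Markov by the Feller property.

Finally, testing the equation for $u_m=P_m^{\cdot,t}f$ with $\eta^2u_m$ bounds $\nabla u_m$ in $L^2_\loc$, because $|u_m|\le\|f\|_\infty$ and $b_m$ is bounded in $L^2_\loc$. Since $b_m\to b$ in $L^2_\loc$, we can pass to the limit in the weak formulation. \qed

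\section{Proof of Theorem \ref{thm1}(\textit{ii})}

By the assumption on $q$ we can choose $\sigma<1$ with $\sigma\kappa<4$ and $\frac1q\le1-\frac{d-1}{d\sigma}$. Then
$$\gamma:=2-\sigma+\frac{2\sigma}q\le\sigma+\frac2d.$$
Let $\rho_m(t)$ be the density of $X_t$ under $\PP^m_{s,x}$. Let $\eta_z$, $z\in\mathbb Z^d$, be the translates of a cutoff equal to $1$ on $[0,1]^d$. Proposition \ref{prop1}(a), H\"older's inequality and \eqref{tight} give
$$\sup_t\|\eta_z\rho_m^{\sigma/2}\|_2^2+\int_s^T\|\nabla(\eta_z\rho_m^{\sigma/2})\|_2^2dt\le Ce^{-c|z-x|}.$$
Since $\langle\rho_m\rangle=1$, we have $\langle\eta_z^2\rho_m^{\sigma+2/d}\rangle\le\|\eta_z\rho_m^{\sigma/2}\|^2_{2d/(d-2)}$. Use Sobolev's inequality and $\mathsf f\in\F_\beta$, and sum over $z$:
\begin{equation}
\label{rho}
\int_s^T\big\langle\rho_m^\sigma+\rho_m^{\sigma+2/d}+|\mathsf f|^2\rho_m^\sigma\big\rangle dt\le C.
\end{equation}
Here $C$ depends on $\mathsf f$ only through $\beta$ and the $L^1([0,T])$ norm of its function $g$. Now
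$$|\mathsf fh|\rho_m=\big(|\mathsf f|^2|h|^q\big)^{\frac1q}\big(|\mathsf f|^2\rho_m^\sigma\big)^{\frac12-\frac1q}\big(\rho_m^\gamma\big)^{\frac12},$$
so H\"older's inequality proves \eqref{kr} for $\PP^m_{s,x}$. In the same way, $|\mathsf f|\rho_m=(|\mathsf f|^2\rho_m^\sigma)^{1/2}(\rho_m^{2-\sigma})^{1/2}$ gives $\EE^m_{s,x}\int_s^T|\mathsf f|dt\le C$.

Since $\sigma+2/d>1$, \eqref{rho} shows that $\rho_m$ converge weakly in $L^{\sigma+2/d}$ to the occupation density of $\PP_{s,x}$. Both estimates therefore pass to the limit, by truncation and monotone convergence.

Put $Z^n_t=X_t-x+\int_s^tb_n(r,X_r)dr$, a continuous functional of the path, and define $Z$ likewise with $b$. Apply \eqref{tight}, and \eqref{kr} with $h=\mathbf 1_{B_R}$ and $\mathsf f=b_m-b_n$ or $\mathsf f=b-b_n$. For every $\eps>0$ we get
$$\lim_{n}\limsup_{m}\PP^m_{s,x}\big(\sup_{[s,T]}|Z^m-Z^n|>\eps\big)=0,\qquad\lim_n\PP_{s,x}\big(\sup_{[s,T]}|Z-Z^n|>\eps\big)=0.$$
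Hence the law of $(X,Z^m)$ under $\PP^m_{s,x}$ converges to the law of $(X,Z)$ under $\PP_{s,x}$. So $Z/\sqrt2$ is a Brownian motion whose increments are independent of the past of $X$. \qed

\section{Proof of Theorem \ref{thm1}(\textit{iii})}

Fix $1<p<4/\kappa$. Start the process with drift $b_m$ at time $s$ from a probability density $\rho_0\in C_c^\infty$, and let $\rho_m$ be its density, which is bounded. Identity \eqref{id} holds with $p$ in place of $\sigma$, and now $1-p<0$. As in the proof of \eqref{E}, letting $\eta\uparrow1$, we find for $\psi=\rho_m^{p/2}$
$$\partial_t\|\psi\|_2^2\le-c\|\nabla\psi\|_2^2+Cg_m\|\psi\|_2^2.$$
Thus $\int_s^T\langle|\mathsf f|^2\rho_m^p\rangle dt\le C$ for form-bounded $\mathsf f$. By H\"older's inequality,
\begin{equation}
\label{ent}
\int_s^T\langle\mathbf 1_{B_R}|\mathsf f|^2\rho_m\rangle dt\le C\|\mathsf f\|_{L^2([s,T]\times B_R)}^{2-2/p}.
\end{equation}

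Let $\{b_m\}$, $\{b'_m\}$ be admissible approximations with limits $P^{s,t}$, $P'^{s,t}$, and take $\mathsf f=b_m-b'_m$. By Girsanov's theorem, the left side of \eqref{ent} bounds the relative entropy of the two laws stopped on leaving $B_R$. Pinsker's inequality and \eqref{tight} give $\langle\rho_0,P^{s,t}f\rangle=\langle\rho_0,P'^{s,t}f\rangle$. By continuity, $P^{s,t}=P'^{s,t}$. This also proves convergence of the whole sequence.

Next take $\mathsf f=b$ in \eqref{ent} and pass to the limit. For every $s'$ and a.e.\,$y$ we get $\int_{s'}^T|b(t,X_t)|^2dt<\infty$ $\PP_{s',y}$-a.s. By \eqref{kr}, $X_{s'}$ has a density under $\PP_{s,x}$ for a.e.\,$s'>s$. The Markov property yields \eqref{energy}.

We use the following consequence of Girsanov's theorem \cite[Proposition 5.3.10 and its proof]{KaS}. Weak solutions on $[s',T]$ with a given initial law and $\int_{s'}^T|b|^2dt<\infty$ a.s.\ all have the same law, and it is absolutely continuous with respect to the corresponding Wiener measure.

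Let $\mathbb Q$ be a weak solution satisfying \eqref{energy}. By this fact, $X_{s'}$ has a density under $\mathbb Q$ for every $s'>s$, and the law of $X$ on $[s',T]$ is $\EE_{\mathbb Q}\PP_{s',X_{s'}}$. Letting $s'\downarrow s$ and using the Feller property, we obtain $\mathbb Q=\PP_{s,x}$. \qed

\section{A compressing drift}

Fix $\delta>4$ and $\theta\in]0,2[$ with $\theta<d(1-2/\sqrt\delta)$. Put $V(x)=|x|^\theta$.

A \emph{block} of duration $T$ is a compactly supported field on $[0,T]\times\R^d$ made of finitely many consecutive smooth bounded pieces. Each piece is either divergence-free or in $\F_\delta$ with $g=0$. The operator of a block is $Pf(x)=\EE_{0,x}f(X_T)$. Running blocks one after another multiplies their operators, the earlier block standing on the left. The block \emph{scaled by $\lambda$} is $\lambda^{-1}b(\lambda^{-2}t,\lambda^{-1}x)$. Scaling preserves $\sup|x||b|$.

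\begin{proposition}
\label{prop2}
Let $0<\eps<1$. For all sufficiently large $\mu$ there is a block of duration at most $1/\mu$, supported in $|x|<C_\eps\mu^{1/(d-2)}$, such that
$$PV\le V+\eps\ \text{ on }\R^d,\qquad PV\le\eps\ \text{ on }B_1.$$
\end{proposition}

\subsection{Stirring}
Call a locally bounded Borel function \emph{tame} if outside a compact set it is $C^2$ with bounded second derivatives.

\begin{lemma}
\label{lemR}
{\rm(a)} Let $\Psi:\R^d\to\R^d$ preserve Lebesgue measure and be the identity outside $B_R$. Given $\tau,\eps>0$ and finitely many tame $f$, there is a divergence-free block of duration at most $2\tau$, supported in $B_{dR}$, with $|Pf-e^{\tau\Delta}(f\circ\Psi)|\le\eps$ for these $f$.

{\rm(b)} Let $f,h$ be tame, $h$ continuous, $f\le h$ outside $B_R$, and
\begin{equation}
\label{maj}
\int_{B_R}(\ell-f)_+dx\ge\int_{B_R}(\ell-h)_+dx\qquad\text{for all }\ell\in\R.
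\end{equation}
Then for every $\eps>0$ there is an arbitrarily short divergence-free block, supported in $B_{dR}$, with $Pf\le h+\eps$.
\end{lemma}

\begin{proof}
(a) Every measure-preserving map of a cube is an $L^2$ limit of time-one flows of smooth time-dependent divergence-free fields supported in the cube \cite{BrG}. Speed such a field up so that the flow is completed in a very short time. The noise then has a negligible effect. This gives blocks, with durations tending to zero, whose operators satisfy $P'f\to f\circ\Psi$ in $L^1$ for $f\in C_c$. The operators $P'$ are $L^1$ contractions, so the same holds for all $f\in L^1$.

A tame $f$ is a sum $f_1+f_2$, where $f_1\in L^1$, and $f_2\in C^2$ vanishes on the cube and has bounded second derivatives. By It\^o's formula, $P'f_2\to f_2$ uniformly. Now take $P=e^{\tau\Delta}P'$, and use that $e^{\tau\Delta}$ maps $L^1$ to $L^\infty$.

(b) For large $\ell$, \eqref{maj} says that $\int_{B_R}f\le\int_{B_R}h$. Choose a constant $\ell'$ so that $h'=h\wedge\ell'$ has the same integral over $B_R$ as $f$. Then \eqref{maj} holds for $h'$ too, that is, $f$ majorizes $h'$ in the sense of Hardy-Littlewood-P\'olya. By \cite{Ry}, $h'=Sf$ for a doubly stochastic operator $S$ on $B_R$. By \cite{Br}, $S$ is a weak operator limit of compositions with measure-preserving maps $\Psi_n$ of $B_R$. Hence $e^{\tau\Delta}(f\circ\Psi_n)$ converges uniformly to a function not exceeding $e^{\tau\Delta}h$. For small $\tau$ we have $e^{\tau\Delta}h\le h+\eps/2$. Apply (a).
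\end{proof}

\subsection{Proof of Proposition \ref{prop2}}
Put $h^\lambda(x)=\lambda^\theta h(x/\lambda)$ and $\mathcal Dh=\theta h-x\cdot\nabla h$. We construct a function $h$ and a block such that $Ph$ is almost below $h^\lambda$ for some $\lambda>1$, and then iterate.

Choose $1<a<\sqrt\delta/2$ and $p$ with $\max(\frac a{a-1},\frac d2)<p<\frac d\theta$. Put $\gamma=\frac{d-2}{p-1}$. Then $\gamma<2$ and $\gamma<(a-1)(d-2)$.

\smallskip

1.~\emph{The background.} Let $h_0\le V+\eps/2$ be smooth, radial and strictly increasing in $|x|$, with
$$h_0=\tfrac\eps4\big(1+\tfrac\theta4|x|^2\big)\ \text{ on }B_1,\qquad h_0=V+\tfrac\eps2\ \text{ outside }B_2.$$
On these two sets $\mathcal Dh_0\ge\eps\theta/8$. Also $h_0\le\eps/2$ on $B_1$, and $\Delta h_0$ is bounded. Let $\ell_0<\ell_1$ be the values of $h_0$ at $|x|=\frac12$ and $|x|=1$. The function
$$\mathcal R(\ell)=\int_{\{h_0<\ell\}}\mathcal Dh_0\,dx$$
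is continuous, positive on $[\ell_0,\ell_1]$, and asymptotic to a positive multiple of $\ell^{d/\theta}$.

\smallskip

2.~\emph{One trap.} For $\omega\ge0$ put
$$H(y)=(\omega^2+|y|^2)^{\gamma/2},\quad \mathsf B(y)=\frac{a(d-2)y}{\omega^2+|y|^2},\quad J_\omega(\ell)=\int_{\{H<\ell\}}(\Delta H-\mathsf B\cdot\nabla H)dy.$$
Both $\Delta H$ and $\mathsf B\cdot\nabla H$ lie between $0$ and $C|y|^{\gamma-2}$. Since $p=(\gamma+d-2)/\gamma$, we get $\int_{\{H<\ell\}}\Delta H\le c_2\ell^p$ with $c_2$ independent of $\omega$. Also $J_\omega\to J_0$ locally uniformly as $\omega\to0$. For $\omega=0$ the integrand is $\gamma\big(\gamma-(a-1)(d-2)\big)|y|^{\gamma-2}$, so $J_0(\ell)=-c_1\ell^p$ with $c_1>0$.

Choose $E$ so large that $\mathcal R(\ell)+Ec_1(\ell-\ell_0)^p>0$ for all $\ell\ge\ell_0$. Since $p<d/\theta$, there is $\ell_2>\ell_1$ with $\mathcal R(\ell)\ge2Ec_2\ell^p$ for $\ell\ge\ell_2$. Then fix $\omega>0$ so small that, for some $\beta>0$,
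\begin{equation}
\label{budget}
\mathcal R(\ell)-EJ(\ell)\ge\beta\ell^{d/\theta}\quad(\ell\ge\ell_0),\qquad
J(\ell):=\begin{cases}J_\omega(\ell-\ell_0),&\ell\le\ell_2,\\ c_2\ell^p,&\ell>\ell_2.\end{cases}
\end{equation}
Multiply $\mathsf B$ by a smooth cutoff with values in $[0,1]$, equal to $1$ on $\{H<\ell_2\}$ and supported in a ball $B_{r_1}$. We keep the notation $\mathsf B$. Nothing so far depends on $\mu$.

\smallskip

3.~\emph{Many traps.} Put $R_0=C_0\mu^{1/(d-2)}$ and $R=3dR_0$. Let $Z$ be the set of $n^d$ points of the lattice of mesh $R_0/n$ in $[R_0,2R_0[^d$. Define $\varsigma$ by $n^d\varsigma^{d-2}=\mu E$, so that $n\varsigma\to0$ as $n\to\infty$. Set
$$b(x)=\sum_{z\in Z}\varsigma^{-1}\mathsf B\Big(\frac{x-z}\varsigma\Big),\qquad h_z(x)=\ell_0+H\Big(\frac{x-z}\varsigma\Big).$$

We check that $b\in\F_\delta$. Let $\mathcal N=\sum_{z}|x-z|^{2-d}$. For $|x-z|<r_1\varsigma$ and large $n$,
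$$\sum_{z'\ne z}|x-z'|^{2-d}\le Cn^dR_0^{2-d}\le\xi|x-z|^{2-d},\qquad\xi:=CE(r_1/C_0)^{d-2}.$$
As $|x-z'|\ge|x-z|$, it follows for $\xi<1$ that $|b|\le a\frac{1+\xi}{1-\xi}|\nabla\mathcal N|/\mathcal N$. Since $\mathcal N$ is positive and superharmonic, Hardy's inequality $\|\varphi\nabla\mathcal N/\mathcal N\|_2\le2\|\nabla\varphi\|_2$ holds. So $b\in\F_\delta$ with $g=0$ if $C_0$ is fixed large, independently of $\mu$.

Let $h=h_0\wedge h_z$ on $B_{R_0/4n}(z)$, $z\in Z$, and $h=h_0$ elsewhere. As $n\to\infty$, the part $D_z$ of this ball where $h_z<h_0$ lies within $O(\varsigma)$ of $z$. So $h$ is locally the minimum of two smooth functions, and its level sets are null. Define $\Lambda h$ as $\Lambda h_z$ on $D_z$ and as $\Lambda h_0$ elsewhere, and put
$$F=\mu\mathcal Dh-\Lambda h-1.$$
For large $\mu$ we have $F\ge1$ on $B_1$ and outside $B_R$, and $h_0>\ell_2$ near the traps.

Let $n\to\infty$ with $\mu$ fixed. Since $n^d\varsigma^{d-1}\to0$, the quantities $|\bigcup D_z|$, $\|b\|_1$ and $\|\mathcal Dh-\mathcal Dh_0\|_1$ tend to zero. By scaling and Step 2,
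$$\sum_z\int_{D_z\cap\{h<\ell\}}\Lambda h\,dx\le n^d\varsigma^{d-2}J(\ell)=\mu EJ(\ell).$$
With \eqref{budget} this gives, uniformly in $\ell_0\le\ell\le\sup_{B_R}h_0$,
$$\int_{\{h<\ell\}}F\,dx\ge(\mu\beta-C)\ell^{d/\theta}-o(1),$$
where $C$ does not depend on $\mu$. Hence, for every large $\mu$, we can fix $n$ so that
\begin{equation}
\label{pos}
\inf_{\ell\ge\ell_0}\int_{B_R\cap\{h<\ell\}}F\,dx>0.
\end{equation}

\smallskip

4.~\emph{One step.} Let $P_\tau$ be the operator of the block $b$ of duration $\tau$. At each point $h$ is touched from above, in a neighbourhood of fixed size, by the function $h_0$ or $h_z$ that defines $\Lambda h$ there. By It\^o's formula, for small $\tau$,
$$P_\tau h\le f:=h+\tau(\Lambda h+1).$$
Put $\lambda=1+\mu\tau$. Then $h^\lambda-f=\tau F+o(\tau)$ in $L^1(B_R)$, and also uniformly on $B_1$ and outside $B_R$. In particular, $f\le h^\lambda$ on the last two sets. Furthermore,
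$$\int_{B_R}\big((\ell-f)_+-(\ell-h^\lambda)_+\big)dx\ge\int_{B_R\cap\{h^\lambda<\ell\}}(h^\lambda-f)dx.$$
For $\ell\le\ell_0$ the right side is non-negative, because $\{h^\lambda<\ell\}\subset B_1$. For $\ell\ge\ell_0$ it equals $\tau\int_{B_R\cap\{h<\ell\}}F+o(\tau)$. The error is uniform in $\ell$, since the level sets of $h$ are null. So by \eqref{pos} the right side is positive for small $\tau$.

Fix such a $\tau$. By Lemma \ref{lemR}(b), stirring followed by $b$ gives, for any $\eps'>0$, a block of duration at most $2\tau$ with $Ph\le h^\lambda+\eps'$.

\smallskip

5.~Run this block scaled by $\lambda^{-1},\lambda^{-2},\dots,\lambda^{-j}$, in this order. The total duration is at most $2\tau/(\lambda^2-1)\le1/\mu$, and the support lies in $B_{dR}$. Since $V-h$ is bounded, $V\le h^{\lambda^{-j}}+\eps/4$ for large $j$. So the operator of the whole block satisfies
$$PV\le h+\frac{\eps'}{\lambda^\theta-1}+\frac\eps4\le h_0+\frac\eps2$$
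if $\eps'$ is small. This proves Proposition \ref{prop2}. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Proof of (\textit{i})}
By Hardy's inequality, $\mathsf B_\eps(y)=3y/(\eps^2+|y|^2)$ belongs to $\F_{36}$ with $g=0$. Let $Y^\eps$ be the process with this drift started at $0$. By It\^o's formula and scaling,
$$\EE|Y^\eps_t|^2=6\eps^2\int_0^{t/\eps^2}\EE(1+|Y^1_u|^2)^{-1}du.$$
The diffusion $Y^1$ is symmetric with respect to the infinite measure $(1+|y|^2)^{-3/2}dy$, so the integrand tends to $0$ as $u\to\infty$. Hence $Y^\eps_t\to0$ in probability as $\eps\to0$. By Girsanov's theorem, this remains true after adding a fixed bounded drift.

Let $z_m$ be a smooth path in the segment $[0,e_1]$, equal to $0$ for $t\le1$ and to $e_1$ for $t\ge1+\frac1m$. Put $b_m(t,x)=\mathsf B_{\eps_m}(x-z_m(t))$ with $\eps_m\to0$. This is an admissible approximation of $b=\mathsf B_0(x-\mathbf 1_{t>1}e_1)$. Apply the previous paragraph to $X_t-z_m(t)$. If $\eps_m\to0$ fast enough, then $P_m^{1,1+1/m}f(0)\to f(e_1)$ for all $f\in C_\infty$. Locally uniform convergence along a subsequence would force the limit to be $f(0)$. \qed

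\subsection{Proof of (\textit{ii})}
Here we can take $\theta>1$. Fix an integer $K$ such that $M:=K+2$ satisfies $2M\le K^\theta$. Take $\eps$ so small that $\pi:=2\eps MK^\theta$ satisfies $2M^2\pi\le1$. Let $\mathcal C$ be a block from Proposition \ref{prop2}.

Let $\mathcal B_0$ be a short divergence-free block, equal to a non-zero constant on $B_2$. Let $\mathcal B_{n+1}$ be $\mathcal C$ followed by $M$ copies of $\mathcal B_n$ scaled by $1/K$. The durations $T_n$ and the numbers $\sup|x||\mathcal B_n|$ are bounded in $n$. We claim that, for some $\alpha>0$, the block $\mathcal B_n$ satisfies
\begin{equation}
\label{ind}
PV\le V+2\eps,\qquad\sup_{x\in B_1}\PP_{0,x}\Big(\int_0^{T_n}|\mathcal B_n(t,X_t)|dt<\alpha\Big(\frac{M-1}K\Big)^n\Big)\le2\pi.
\end{equation}

This holds for $n=0$ if $T_0$, and then $\alpha$, are small. Assume it for $n$. The first bound for $n+1$ follows from $\eps+2\eps MK^{-\theta}\le2\eps$. If $x\in B_1$, the same calculation gives $\EE V\le2\eps$ at the start of each of the $M$ copies. So with probability at least $1-\pi$ they all start in $B_{1/K}$. Scaling divides the integral in \eqref{ind} by $K$, so it suffices that $M-1$ of the copies reach their thresholds. By the Markov property, the probability of failure is at most $\pi+\binom M2(2\pi)^2\le2\pi$. This proves \eqref{ind}.

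Choose $n_j$ with $2^{-j}\alpha(\frac{M-1}K)^{n_j}\ge j$, and put $t_j=\sum_{i>j}4^{-i}T_{n_i}$. On $[t_j,t_{j-1}[$, $j\ge1$, let $b$ be $\mathcal B_{n_j}$ scaled by $2^{-j}$. At other times let $b=0$. Then $b\in\mathbf S_\delta$.

Suppose that $X$ is a weak solution with $X_0=0$. After any time $t_i$ the drift is bounded, so $X$ is the usual Markov process there. For $i>j$, \eqref{ind} and Chebyshev's inequality give
$$\PP\big(|X_{t_j}|\ge2^{-j}\,\big|\,X_{t_i}\big)\le\big(2^{j\theta}V(X_{t_i})+2\eps\big)\wedge1.$$
Letting $i\to\infty$, we get $\PP(|X_{t_j}|\ge2^{-j})\le2\eps$. By \eqref{ind}, for all large $j$,
$$\PP\Big(\int_{t_j}^{t_{j-1}}|b(t,X_t)|dt\ge j\Big)\ge1-2\eps-2\pi\ge\tfrac12.$$
This contradicts the finiteness of $\int_0^t|b(r,X_r)|dr$. \qed

\subsection{Proof of (\textit{iii})}
Now $\theta<1$. Let $\Pi_0=\{x_1\le-1\}$ and $\Pi_1=\{x_1\ge1\}$. Fix disjoint balls $B_2(y_v)$, indexed by the binary words $v$ of lengths $1,2,3$, such that $B_2(y_v)\subset\Pi_i$ whenever $v$ has length $3$ and majority letter $i$. Let them all lie in $B_\varrho$, and put $A=\varrho+200$.

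We choose $K\ge10d$ large, then $\eps$ small, then $\mu$ large. Let $\mathcal C$ be the block of Proposition \ref{prop2} scaled by $2$. It is supported in $B_R$ with $R=2C_\eps\mu^{1/(d-2)}$. Put $T_*=100/\mu$ and $z=2Re_1$. A \emph{gate of type} $i\in\{0,1\}$ is a block of duration $T_*$, supported in $B_{3dR}$, such that
\begin{equation}
\label{gate}
PV\le V+A\ \text{ on }\R^d,\qquad P\mathbf 1_{\Pi_i}\ge0.9\ \text{ on }B_1.
\end{equation}
Gates $\mathcal G_0$, $\mathcal G_1$ of the two types exist: wait with zero drift, then exchange $B_2$ with $B_2(\mp4e_1)$ using Lemma \ref{lemR}(a).

\smallskip

1.~\emph{Majority of three.} Given a gate $\mathcal G$, we define a block $\Phi(\mathcal G)$. For each of the seven words $v$ of length at most $2$, in order of increasing length, perform these steps:
\begin{itemize}
\item exchange $B_2(z+y_v)$ with $B_2$ (omit this for the empty word);
\item run $\mathcal C$;
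\item run $\mathcal G$ scaled by $1/K$;
\item exchange $B_1\cap\{x_1<0\}$ with its translate by $z+y_{v0}$, and $B_1\cap\{x_1>0\}$ with its translate by $z+y_{v1}$.
\end{itemize}
The last step is a measure-preserving map $\Psi$, equal to the identity outside $B_{3R}$. It translates $B_{\varrho+30}(z)$ onto $B_{\varrho+30}$ and rearranges the rest of $B_{3R}$ in order of increasing $|x|$, so that $|\Psi(x)|\le|x|+\varrho+30$.

The exchanges and $\Psi$ are realized by very short blocks from Lemma \ref{lemR}(a). We use them only on a finite list of functions: the $V_j$ below, $V$, and indicators of certain balls and their unions. So they can be chosen independently of $\mathcal G$, with errors as small as we wish. We begin with a waiting step that makes the total duration equal to $T_*$. There are at most $30$ steps.

\begin{claim}
If $\mathcal G$ is a gate of type $i$, then so is $\Phi(\mathcal G)$.
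\end{claim}

\begin{proof}
Put $V_j=V\mathbf 1_{\{|x-z|\ge\varrho+j\}}$. Let $P$ be the operator of $\mathcal C$, of the scaled $\mathcal G$, or of waiting for a time at most $T_*$. Then $PV_j\le V_{j-1}+1$ for $1\le j\le30$. Outside $B_{\varrho+j-1}(z)$ this follows from $PV_j\le PV\le V+1$. Inside that ball, note that the drift vanishes outside $B_R$. So the process leaves $B_{\varrho+j}(z)$ with probability at most $Ce^{-c\mu}$, and $\EE|X_t|^2\le CR^2$. By the Cauchy-Schwarz inequality, $PV_j\le CRe^{-c\mu/2}\le1$ there for large $\mu$.

Composition with an exchange increases $V_j$ by at most $2$, and $V\circ\Psi\le V_{30}+\varrho+30$. We use $V_j$ after the $j$-th step and go backwards through the steps. This gives $PV\le V+4\cdot30+\varrho+30\le V+A$ for $\Phi(\mathcal G)$.

Now start in $B_1$. Below, ``almost certainly'' refers to an exceptional probability that can be made as small as we wish by our choice of constants, uniformly in $\mathcal G$. After the waiting step the particle is almost certainly in $B_2$. From $B_2$, the block $\mathcal C$ takes it to $B_{1/K}$ with probability at least $1-2\eps K^\theta$. From there the scaled gate takes it to $K^{-1}\Pi_i$ with probability at least $0.9$, and leaves it in $B_{1/2}$ with probability at least $1-2(1+A)K^{-\theta}$.

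The next exchange thus almost certainly stores the particle in $B_1(z+y_{v0})$ or $B_1(z+y_{v1})$. Given the past, the new letter differs from $i$ with probability at most $0.11$. A stored particle almost certainly moves by less than $\frac1{40}$ in each step until its turn comes. Then it is returned to $B_2$, or, after three letters, $\Psi$ takes it to $B_2(y_v)$. The majority of the three letters differs from $i$ with probability at most $3(0.11)^2<0.04$. Adding the finitely many exceptional probabilities, we obtain \eqref{gate}.
\end{proof}

2.~Put $b^{(i)}_n=\Phi^n(\mathcal G_i)$, extended by zero for $t>T_*$. These fields are made of scaled copies of finitely many blocks. Hence they satisfy $|b^{(i)}_n|\le C|x|^{-1}\mathbf 1_{B_{3dR}}$ with one constant $C$. All the fields $b^{(i)}_m$, $m\ge n$, $i=0,1$, coincide outside $7^n$ time intervals of length $K^{-2n}T_*$. So both sequences converge in $L^2$ to the same $b\in\mathbf S_\delta$.

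A sufficiently fine mollification in time turns them into two admissible approximations of $b$. By Girsanov's theorem it changes their laws arbitrarily little in total variation. Theorem \ref{thm1}(\textit{i}),(\textit{ii}) now gives two Feller families of weak solutions that satisfy \eqref{kr}. Since $\Pi_i$ is closed, \eqref{gate} yields $\PP^{(i)}_{0,0}(X_{T_*}\in\Pi_i)\ge0.9$. The sets $\Pi_0$ and $\Pi_1$ are disjoint, so $\PP^{(0)}_{0,0}\ne\PP^{(1)}_{0,0}$. \qed

\end{document}
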